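\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ques}[prop]{Question}

\begin{document}

\title[Destabilizing degenerations in rank two]
{Destabilizing degenerations of spherical manifolds of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An unstable polarized toric surface is always destabilized by a degeneration with at most two
components. We show that there is no such bound for spherical manifolds of rank two. For every
$m$, we construct a relatively K-unstable polarized horospherical fourfold of rank two which is
stable against all equivariant degenerations with at most $m$ components. In higher dimensions,
still in rank two, we obtain polarized examples with vanishing Futaki invariant.
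\end{abstract}

\maketitle

\section{Introduction}

The existence of a constant scalar curvature K\"ahler (cscK) metric on a polarized manifold is
characterized by uniform versions of K-stability, see \cite{BJ, Tr}. These conditions involve
test configurations of arbitrary complexity, so they are hard to check on examples. Delcroix has
therefore proposed an effective form of the Yau--Tian--Donaldson conjecture, with spherical
varieties as the main testing ground \cite{De3}.

For a polarized spherical $G$-variety of rank $r$, the $G$-equivariant test configurations are
described by convex piecewise linear functions on an $r$-dimensional polytope \cite{De1}. The
components of the central fibre correspond to the domains of linearity. In rank one, it suffices
to use irreducible central fibres \cite{De2}. In rank two, the model result is due to Donaldson
\cite{D} and Wang--Zhou \cite{WZ1, WZ2}: the relative K-instability of a toric surface is detected
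by functions $\max\{0,l\}$ with $l$ affine, that is, by degenerations with two components. This
reduces the problem to a search over two parameters, as carried out in \cite{DM}. Li and Zhou
\cite{LZ} studied spherical varieties of rank two along these lines, with applications to the
Fano case. The same weighted problem on a polygon governs extremal metrics on bundles of toric
surfaces \cite{ACGT, J}. New phenomena are known in higher rank, where Tian and Zhang \cite{TZ}
constructed a toric example with a smooth non-affine function annihilated by Donaldson's
functional. This leaves the following question.

\begin{ques}\label{ques}
Is there an integer $m$ such that the (relative) K-instability of any polarized spherical
manifold of rank two is detected by an equivariant test configuration whose central fibre has at
most $m$ irreducible components? In particular, does $m=2$ suffice?
\end{ques}

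We answer this question in the negative. Our examples are bundles of toric surfaces over
products of projective spaces, so they are horospherical of rank two. Test configurations are
normal and ample, and after a base change we assume that their central fibres are reduced.

\begin{theo}\label{main1}
For every $m\geq2$ there is a smooth polarized fourfold $(X,L)$, horospherical of rank two under
$G={\rm SL}_2\times{\rm SL}_2\times(\mathbb C^*)^2$, with the following properties.
\begin{itemize}
\item[(1)] Every non-product $G$-equivariant test configuration whose central fibre has at most
$m$ irreducible components has positive relative Donaldson--Futaki invariant.
\item[(2)] Some $G$-equivariant test configuration has negative relative Donaldson--Futaki
invariant. In particular, $c_1(L)$ contains no extremal K\"ahler metric.
\end{itemize}
\end{theo}

For the cscK problem one also needs the Futaki invariant to vanish, since otherwise a product
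configuration destabilizes. In a rational class this is a Diophantine condition. We satisfy it by
enlarging the base of the bundle.

\begin{theo}\label{main2}
For every $m\geq2$ there is a smooth polarized horospherical $G$-variety $(X,L)$ of rank two, with
vanishing Futaki invariant, such that (1) and (2) hold for the ordinary Donaldson--Futaki
invariant. In particular, $(X,L)$ is K-unstable.
\end{theo}

In both theorems, the positivity in (1) also holds for piecewise linear functions with irrational
coefficients. Thus the phenomenon has nothing to do with rationality. We note that $X$ depends on
$m$, and that in Theorem \ref{main2} so does its dimension. We make no claim about test
configurations which are not $G$-equivariant.

The main step is to find a planar convex body, filled by line segments, on which the Futaki
functional is a positively weighted integral of second derivatives along the segments. The
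segments end in pairs on a curved arc inside the body. Then some non-affine convex function is
affine on each segment, but no such function is piecewise linear.

The paper is organized as follows. In Section 2, we express the Donaldson--Futaki invariant on
the polygon. The convex body is constructed in Section 3. In Section 4, we perturb it and
approximate it by Delzant polygons to prove Theorem \ref{main1}. Theorem \ref{main2} is proved in
Section 5.

\section{Preliminaries}

In this section, we describe our manifolds and their test configurations, and we record a
compactness lemma. Points of $\mathbb R^2$ are written $z=(x,y)$, and $ds$ denotes arc length. Let
$\mathcal C_m$ be the set of maxima of at most $m$ real affine functions on $\mathbb R^2$.

\subsection{Bundles of toric surfaces}
Let $\Delta$ be a Delzant polygon with rational vertices. Let $d_1,\dots,d_k$ be positive
integers, and let
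$$\ell_i(z)=\langle p_i,z\rangle+b_i,\qquad p_i\in\mathbb Z^2,\ b_i\in\mathbb Q,$$
be positive on $\Delta$. Denote the standard $d$-simplex by $\Sigma_d$. Then
$$\hat\Delta=\{(z,t_1,\dots,t_k)\,|\ z\in\Delta,\ t_i\in\ell_i(z)\Sigma_{d_i}\}$$
is a rational Delzant polytope. It defines a smooth projective variety $X$ with an ample
$\mathbb Q$-line bundle, and we take $L$ to be a sufficiently divisible multiple of the latter.
The manifold $X$ is a bundle over $\prod_i\mathbb P^{d_i}$ whose fibre is the toric surface of
$\Delta$. It is horospherical of rank two under
$$G=\prod_i{\rm SL}_{d_i+1}\times(\mathbb C^*)^2.$$

\subsection{The Donaldson--Futaki invariant}
The valuation cone of a horospherical variety is the whole space. Hence, by
\cite[Theorem 4.1]{De1}, the $G$-equivariant test configurations of $(X,L)$ are given by the
rational convex piecewise linear functions $f$ on $\Delta$. They are the toric test
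configurations of \cite{D} associated with the pull-backs of such $f$ to $\hat\Delta$. The
components of the central fibre correspond to the maximal domains of linearity of $f$, and affine
functions give product configurations.

Put $\pi=\prod_i\ell_i^{d_i}$. On an edge of $\Delta$ with primitive normal $u$, put
$d\sigma=ds/|u|$. The simplex $\ell\Sigma_d$ has volume $\ell^d/d!$, and its boundary has lattice
volume $d(d+1)\ell^{d-1}/d!$. So, integrating the toric formula of \cite{D, ZZ} over the fibres of
$\hat\Delta\to\Delta$, we see that the relative Donaldson--Futaki invariant \cite{Sz} is a
positive multiple of
\begin{equation}\label{DF}
\mathcal F(f)=\int_{\partial\Delta}f\pi\,d\sigma
-\int_\Delta f\Big(a-\sum_i\frac{d_i(d_i+1)}{\ell_i}\Big)\pi\,dz.
\end{equation}
Here $a$ is the unique affine function for which $\mathcal F$ vanishes on affine functions.
Indeed, the extremal affine function of $\hat\Delta$ is invariant under permutations of the
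vertices of each simplex, so it depends only on $z$ and equals $a$.

The Futaki invariant vanishes if and only if $a$ is constant. In that case \eqref{DF} gives the
ordinary Donaldson--Futaki invariant. If $c_1(L)$ contains an extremal metric, then
$\mathcal F(f)\geq0$ for every rational convex piecewise linear $f$ \cite{Sz, ZZ}.

It is convenient to allow general convex bodies and boundary measures.

\begin{defi}
Let $\Delta\subset\mathbb R^2$ be a convex body, $\mu$ a finite positive measure on
$\partial\Delta$, and $w$ a continuous function. We say that $(\Delta,\mu,w)$ has property
$(P_m)$ if the functional
\begin{equation}\label{L}
\mathcal L(f)=\int_{\partial\Delta}f\,d\mu-\int_\Delta fw\,dz
\end{equation}
vanishes on affine functions, is positive on every $f\in\mathcal C_m$ which is not affine on
$\Delta$, and is negative on some convex function $\mathbb R^2\to\mathbb R$.
\end{defi}

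A convex function on $\mathbb R^2$ is a uniform limit on $\Delta$ of rational convex piecewise
linear functions. Therefore assertions (1) and (2) hold as soon as a positive multiple of
\eqref{DF} comes from a triple with property $(P_m)$.

\subsection{A compactness lemma}
Fix an interior point $o$ of $\Delta$. A convex function is \emph{normalized} if $f\geq f(o)=0$.
The following is a variant of the compactness argument in \cite[Section 5]{D}.

\begin{lem}\label{compact}
Let $\Delta_j\to\Delta$ be convex bodies converging in the Hausdorff metric. Let
$f_j\in\mathcal C_m$ be normalized, with $\int_{\partial\Delta_j}f_j\,ds$ bounded. Then, along a
subsequence, there is a normalized $f\in\mathcal C_m$ such that
$\int_{\Delta_j}|f_j-f|\,dz\to0$ and
$$\int f\,d\mu\leq\liminf_{j\to\infty}\int f_j\,d\mu_j$$
whenever positive measures $\mu_j$ on $\partial\Delta_j$ converge weakly to $\mu$.
\end{lem}

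\begin{proof}
Each $f_j$ is nondecreasing along the rays from $o$. So its integral over the collar
$\{o+t(z-o)\,|\ z\in\partial\Delta_j,\ 1-\epsilon\leq t\leq1\}$ is at most $C\epsilon$, for all
$0<\epsilon\leq1$. In particular, the $f_j$ are bounded in $L^1$. By convexity, they are uniformly
bounded and uniformly Lipschitz on each compact subset of the interior of $\Delta$.

Pass to a subsequence along which each of the $m$ affine pieces of $f_j$ either converges, or has
coefficient vector tending to infinity. A piece which equals $f_j$ somewhere in a fixed compact
subset of the interior has bounded coefficients. Thus the maximum $g_j$ of the convergent pieces
equals $f_j$ on any such subset for large $j$. Moreover $g_j\leq f_j$, and $g_j$ converges locally
uniformly on $\mathbb R^2$ to a normalized $f\in\mathcal C_m$. This gives the second assertion.
The first one follows from the estimate on the collar.
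\end{proof}

\section{A semistable convex body}

For a positive integer $N$, set
\begin{equation}\label{vh}
v=(1-y)(1+x),\qquad h=\frac{163}{20}\Big(1-y+\frac{1+x}{N}\Big),\qquad w=(5-x)v-h.
\end{equation}
We shall see in Section 4 that these functions come from bundles over
$\mathbb P^1\times\mathbb P^1$. As $N\to\infty$, the polynomial $w$ tends to
$$w_0=(1-y)\Big(-x^2+4x-\frac{63}{20}\Big).$$
The purpose of this section is to prove

\begin{prop}\label{model}
For large $N$, there are a convex body $\Delta\subset\{x>-1,\ y<1\}$, an arc
$\Gamma\subset\partial\Delta$, a measure $\mu$ on $\Gamma$ with positive continuous density, and a
convex function $f_*$ on $\mathbb R^2$, such that the functional \eqref{L} satisfies the following.
\begin{itemize}
\item[(i)] $\mathcal L(f)\geq0$ for all convex $f:\mathbb R^2\to\mathbb R$. In particular,
$\mathcal L$ vanishes on affine functions.
\item[(ii)] $\mathcal L(f_*)=0$, and $1,x,y,f_*$ are linearly independent on $\Gamma$.
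\item[(iii)] If $f$ is convex and piecewise linear, and $\mathcal L(f)=0$, then $f$ is affine on
$\Delta$.
\end{itemize}
\end{prop}

\subsection{A pencil of segments}
We start with the rays $y=\theta x$, $x\geq0$. Define
$$V_0(x,\theta)=-\int_0^x(x-\xi)\,w_0(\xi,\theta\xi)\,\xi\,d\xi.$$

\begin{lem}\label{pencil}
There are a compact interval $I$ and a smooth function $X_0:I\to(3,4)$ such that
$$V_0(x,\theta)>0\ \text{ for }0<x<X_0(\theta),\qquad
V_0=0,\ \ \partial_xV_0<0\ \text{ at }x=X_0(\theta).$$
The sector $\Delta_0=\{(x,\theta x)\,|\ \theta\in I,\ 0\leq x\leq X_0(\theta)\}$ is convex and lies
in $\{y<1\}$. Its outer arc $\Gamma_0$ has nowhere vanishing curvature, and its three angles lie in
$(0,\pi)$. The functions $1,x,y,y^2/(2x)$ are linearly independent on $\Gamma_0$.
\end{lem}

\begin{proof}
We have $V_0(x,\theta)=-x^3F(x,\theta x)/60$, where
\begin{align*}
F(x,y)&=60\int_0^1w_0(tx,ty)\,t(1-t)\,dt\\
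&=-\frac{63}{4}(2-y)+4x(5-3y)-x^2(3-2y).
\end{align*}
On the ray of slope $2/7$,
$$F\Big(\frac72y,y\Big)=\frac74(y-1)(14y^2-31y+18).$$
The quadratic factor has discriminant $-47$. So along this ray $F$ is negative from the origin
until the point $(7/2,1)$, where it has a simple zero. By the implicit function theorem, $X_0$
exists for $\theta$ near $2/7$.

Writing $\tau=4-x$, we find
$$4F=(1-y)(1+16\tau-8\tau^2)-(4\tau^2-1).$$
Hence near $(7/2,1)$ the set $\{F\leq0\}$ is $\{y\geq Y(x)\}$, where
$$Y(x)=1-\frac{4\tau^2-1}{1+16\tau-8\tau^2}.$$
A direct computation gives
\begin{equation}\label{Y}
Y(7/2)=1,\qquad Y'(7/2)=\frac47>\frac27,\qquad Y''(7/2)=\frac8{49}>0.
\end{equation}
Take $I$ slightly to the left of $2/7$. By \eqref{Y}, $\Gamma_0$ lies in $\{y<1\}$, is transversal
to the rays, and is the graph of a function with positive second derivative. The sector lies above
this graph. This proves the assertions on $\Delta_0$. Finally, the rational function $Y$ has a
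simple pole at a point $x\neq0$, where $Y^2/(2x)$ has a double pole. So $1,x,Y,Y^2/(2x)$ are
linearly independent.
\end{proof}

The sign of $Y''$ is where the base of the bundle matters. For a toric surface the weight is
affine, and the corresponding zero set is a straight line.

\subsection{Moving the vertex along a curve}
Write $I=[\theta_0-3\delta,\theta_0+2\delta]$. For $0\leq s\leq1$ and small $\eta>0$, put
$$\theta_+(s)=\theta_0+\delta(1+s),\qquad\theta_-(s)=\theta_0-\delta(1+2s),$$
$$R(s)=(x_R(s),y_R(s))=\eta\Big(-s^5,\ -\theta_0s^5+\frac5{12}\delta s^6\Big).$$
We call the curve $R$ the \emph{ridge}. It meets every line in a finite set, and
\begin{equation}\label{RH}
y_R'=\frac{\theta_++\theta_-}{2}\,x_R',\qquad x_R'\leq0.
\end{equation}
Define $s:I\to[0,1]$ by $s(\theta_\pm(t))=t$, and by $s=0$ on
$[\theta_0-\delta,\theta_0+\delta]$. Then $(x_\theta,y_\theta):=R(s(\theta))$ is a $C^4$ function of
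$\theta$. Let $H_\theta$ be the half-line
$$y=y(x,\theta):=y_\theta+\theta(x-x_\theta),\qquad x\geq x_\theta.$$
By \eqref{RH},
\begin{equation}\label{J}
J(x,\theta):=\partial_\theta y(x,\theta)
=x-x_\theta+\Big(\frac{\theta_++\theta_-}{2}-\theta\Big)\frac{dx_\theta}{d\theta}
\geq x-x_\theta,
\end{equation}
where $\theta_\pm$ are evaluated at $s(\theta)$.

The two extreme half-lines start at $R(1)$ and bound a wedge $W$. We claim that the $H_\theta$
cover $W$, and that each point of $W$ off the ridge lies on exactly one of them. For $x>0$, this
holds because $y(x,\cdot)$ is strictly increasing on $I$. The vertical line $x=x_R(s)$, $s>0$, meets
$H_\theta$ exactly when $\theta\leq\theta_-(s)$ or $\theta\geq\theta_+(s)$. By \eqref{J},
$y(x,\cdot)$ is strictly increasing on each of these two intervals, and it takes the value $y_R(s)$
at both $\theta_\pm(s)$. The same holds for $s=0$, with the middle interval mapped to $R(0)$. The
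claim follows.

Now define
\begin{equation}\label{V}
V(x,\theta)=-\int_{x_\theta}^x(x-\xi)\,w(\xi,y(\xi,\theta))\,J(\xi,\theta)\,d\xi.
\end{equation}
For $x_\theta<x\leq1/2$ we have $V>0$, since $w<0$ on this part of $H_\theta$. On
$[1/2,4]\times I$, $V$ converges to $V_0$ in $C^2$ as $\eta\to0$ and $N\to\infty$. So by Lemma
\ref{pencil}, for small $\eta$ and large $N$ there is a function $X_1$, close to $X_0$ in $C^2(I)$,
such that
\begin{equation}\label{Vpos}
V>0\ \text{ for }x_\theta<x<X_1(\theta),\qquad
V=0,\ \ \partial_xV<0\ \text{ at }x=X_1(\theta).
\end{equation}
Set
$$S_\theta=H_\theta\cap\{x\leq X_1(\theta)\},\qquad\Delta=\bigcup_{\theta\in I}S_\theta,$$
and let $\Gamma$ be the arc formed by the right endpoints of the $S_\theta$. The boundary of
$\Delta$ consists of $\Gamma$ and the two extreme segments. These three arcs are $C^2$-close to
those of $\partial\Delta_0$. The curvature of $\Gamma$ therefore keeps its sign and the three angles
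stay in $(0,\pi)$. Thus $\Delta$ is a convex body in $\{x>-1,\ y<1\}$.

Let $\mu$ be the image on $\Gamma$ of the measure $-\partial_xV(X_1(\theta),\theta)\,d\theta$. It
has positive continuous density.

\begin{lem}\label{identity}
Let $f:\mathbb R^2\to\mathbb R$ be convex, and put $f_\theta(x)=f(x,y(x,\theta))$. Then
$$\mathcal L(f)=\int_I\int_{x_\theta}^{X_1(\theta)}V(x,\theta)\,df_\theta'(x)\,d\theta.$$
In particular $\mathcal L(f)\geq0$, with equality if and only if $f$ is affine on every $S_\theta$.
\end{lem}

\begin{proof}
We have $dz=J\,dx\,d\theta$ and $\partial_x^2V=-wJ$. Also $V=\partial_xV=0$ at $x=x_\theta$, and
$V=0$ at $x=X_1(\theta)$. Integrating by parts twice, we get
$$-\int_{x_\theta}^{X_1}f_\theta\,wJ\,dx
=f_\theta(X_1)\,\partial_xV(X_1,\theta)+\int_{x_\theta}^{X_1}V\,df_\theta'.$$
After integration in $\theta$, the first term on the right cancels $\int f\,d\mu$. The last
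assertion follows from \eqref{Vpos} and the continuity of $f$.
\end{proof}

\subsection{Functions which are affine on the segments}
The function $f_*$ will be given by Hopf's formula for the equation
$\partial_xf+(\partial_yf)^2/2=0$. The $H_\theta$ are its characteristics, and \eqref{RH} is the
Rankine--Hugoniot condition along the ridge. Let
$$l_\theta(x,y)=\theta y-\frac{\theta^2}2x-\int_{\theta_0}^\theta(y_t-tx_t)\,dt,
\qquad f_*=\max_{\theta\in I}l_\theta.$$

\begin{lem}\label{null}
For every $\theta\in I$, we have $f_*=l_\theta$ on $H_\theta$.
\end{lem}

\begin{proof}
Note that $\partial_\theta l_\theta=y-y(x,\theta)$ vanishes on $H_\theta$. By \eqref{RH},
$$\frac d{ds}\,l_{\theta_\pm(s)}(R(s))=\theta_\pm y_R'-\frac{\theta_\pm^2}{2}x_R'
=\frac12\theta_+\theta_-x_R'$$
for both signs. Also $l_\theta(R(0))=0$ whenever $s(\theta)=0$. Hence there is a well-defined
continuous function $g$ on $W$ which equals $l_\theta$ on each $H_\theta$. We must show that
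$g\geq l_\theta$ on $W$ for each $\theta$.

On a vertical slice of $W$, the derivative $\partial_yg$ at a point of $H_\theta$ off the ridge is
$\theta$. This increases with $y$, so $g$ is convex on the slice. If $H_\theta$ meets the slice,
then $l_\theta$ supports $g$ there.

Otherwise, the slice is $x=x_R(s_1)$ with $s_1>s(\theta)$. For $s\geq s(\theta)$ we have
$\theta_-(s)\leq\theta\leq\theta_+(s)$, and so
$$\frac d{ds}(g-l_\theta)(R(s))=\frac12(\theta-\theta_+)(\theta-\theta_-)\,x_R'\geq0.$$
Thus $g\geq l_\theta$ at $R(s_1)$. Since $\theta$ lies between the one-sided slopes
$\theta_\pm(s_1)$ of $g$ at this point, $g\geq l_\theta$ on the whole slice.
\end{proof}

\begin{lem}\label{noPL}
A convex piecewise linear function which is affine on every $S_\theta$ is affine on $\Delta$.
\end{lem}

\begin{proof}
Suppose that $f$ is such a function and is not affine on $\Delta$. Its creases form a nonempty
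finite collection of open segments in the interior of $\Delta$. All but finitely many points of a
crease lie off the ridge, hence in the relative interior of some $S_\theta$. This $S_\theta$ cannot
be transversal to the crease, because $f$ is affine on it. So $\theta$ is the slope of the crease.
Consequently each crease is contained in a single $S_\theta$, with $\theta$ in the interior of $I$.

Let $z$ be an endpoint of a crease with the smallest $x$-coordinate. It lies on such an $S_\theta$
and is not its right endpoint, so $z$ is an interior point of $\Delta$. There is no crease to the
left of $z$. Therefore $f$ is affine near $z$ on the vertical line through $z$. But on the vertical
lines just to the right of $z$, the derivative $\partial_yf$ jumps by a fixed positive amount at
points tending to $z$. By convexity, this contradicts the continuity of $f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
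Assertion (i) is contained in Lemma \ref{identity}. Together with Lemmas \ref{null} and \ref{noPL},
that lemma also gives $\mathcal L(f_*)=0$ and (iii). Regard the restrictions of $1,x,y,f_*$ to
$\Gamma$ as functions of $\theta$. As $\eta\to0$ and $N\to\infty$, they converge uniformly to the
restrictions of $1,x,y,y^2/(2x)$ to $\Gamma_0$. By Lemma \ref{pencil}, they are linearly
independent for small $\eta$ and large $N$.
\end{proof}

\section{Unstable Delzant polygons}

From now on we fix $N,\Delta,\Gamma,\mu,f_*$ and $\mathcal L$ as in Proposition \ref{model}. We also
fix $m\geq2$.

\subsection{Perturbation of the boundary measure}

\begin{prop}\label{perturb}
There is a measure $\tilde\mu$ on $\partial\Delta$, with $\tilde\mu\geq c\,ds$ for some $c>0$, such
that $(\Delta,\tilde\mu,w)$ has property $(P_m)$.
\end{prop}

\begin{proof}
By Proposition \ref{model}(ii), the Gram matrix of $1,x,y,f_*$ in $L^2(\mu)$ is invertible. So
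there is a linear combination $\psi$ of these functions such that
$$\mathcal M(f)=\int_{\partial\Delta}f\,ds+\int_\Gamma f\psi\,d\mu$$
vanishes on affine functions and $\mathcal M(f_*)=-1$. For small $t>0$, put
$\tilde\mu=(1+t\psi)\mu+t\,ds\geq t\,ds$. The corresponding functional is
$\mathcal L+t\mathcal M$. It vanishes on affine functions and takes the value $-t$ on $f_*$.

Suppose that $(P_m)$ fails along a sequence $t_j\to0$. Then there are normalized
$f_j\in\mathcal C_m$ with
\begin{equation}\label{contra}
\int_{\partial\Delta}f_j\,ds=1,\qquad\mathcal L(f_j)+t_j\mathcal M(f_j)\leq0.
\end{equation}
The numbers $\mathcal M(f_j)$ are bounded and $\mathcal L(f_j)\geq0$, so $\mathcal L(f_j)\to0$. The
limit $f\in\mathcal C_m$ given by Lemma \ref{compact} satisfies $\mathcal L(f)\leq0$. By Proposition
\ref{model} it is affine on $\Delta$, and being normalized, it is zero there. Hence
$$\int_\Gamma f_j\,d\mu=\mathcal L(f_j)+\int_\Delta f_jw\,dz\to0.$$
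Since $f_j\geq0$ and $\psi$ is bounded, $\mathcal M(f_j)\to1$. As $\mathcal L(f_j)\geq0$, this
contradicts \eqref{contra}.
\end{proof}

\begin{lem}\label{open}
Let $(\Delta_j,\mu_j,w_j)$ be triples whose functionals $\mathcal L_j$ vanish on affine functions.
Suppose that $\Delta_j\to\Delta$, that $\mu_j\to\tilde\mu$ weakly, that $w_j\to w$ uniformly on a
neighbourhood of $\Delta$, and that $\mu_j\geq c'\,ds$ for a constant $c'>0$. Then
$(\Delta_j,\mu_j,w_j)$ has property $(P_m)$ for large $j$.
\end{lem}

\begin{proof}
Clearly $\mathcal L_j(f_*)<0$ for large $j$. If the lemma fails, then along a subsequence there are
normalized $f_j\in\mathcal C_m$ with $\int f_j\,d\mu_j=1$ and $\mathcal L_j(f_j)\leq0$. The lower
bound on $\mu_j$ allows us to apply Lemma \ref{compact}. The limit $f\in\mathcal C_m$ satisfies
$$\int_{\partial\Delta}f\,d\tilde\mu\leq1\leq\int_\Delta fw\,dz.$$
The second inequality shows that the normalized function $f$ is not affine on $\Delta$. This
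contradicts Proposition \ref{perturb}.
\end{proof}

\subsection{Approximation by lattice boundary measures}

\begin{lem}\label{delzant}
There are rational Delzant polygons $\Delta_j\to\Delta$ and integers $q_j\to\infty$ such that the
measures
$$\mu_j=\kappa_jv\,d\sigma\ \text{ on }\partial\Delta_j,\qquad\kappa_j=\frac{163}{40}q_j,$$
converge weakly to $\tilde\mu$ and satisfy $\mu_j\geq c'\,ds$ for a constant $c'>0$.
\end{lem}

\begin{proof}
Choose convex polygons $Q\to\Delta$ whose longest edges tend to zero, for example by inscribing them
in strictly convex approximations of $\Delta$. Transfer $\tilde\mu$ to $\partial Q$ by radial
projection from $o$. On each edge $e$, replace the result by the measure $\rho_ev\,ds$ of the same
mass, where $\rho_e$ is a constant. These measures converge weakly to $\tilde\mu$. The radial
projections are uniformly bi-Lipschitz, so $\rho_e\geq c_1>0$ independently of $Q$ and $e$.

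Fix $Q$, and let $\nu_e$ be the unit normal of $e$. Put $\kappa=163q/40$. The primitive vectors of
$\mathbb Z^2$ have asymptotic density $6/\pi^2$ in the dilates of any disc. So there are primitive
vectors $u_e=u_e(q)$ with $u_e/\kappa\to\nu_e/\rho_e$ as $q\to\infty$. For large $q$, we get a
polygon close to $Q$ with rational vertices and normals $u_e$. On its edges
$\kappa\,d\sigma=\kappa|u_e|^{-1}ds$, and $\kappa|u_e|^{-1}\to\rho_e$.

It remains to make this polygon Delzant. At a vertex with adjacent normals $u,u'$, take the minimal
regular subdivision of the cone which they span \cite[Section 2.6]{F}. The new primitive generators
lie in the triangle with vertices $0,u,u'$, so their lengths are at most $\max\{|u|,|u'|\}$. Cut off
the vertex by new rational edges with these normals. The lower bound for the density of
$\kappa\,d\sigma$ is preserved. With $q$ fixed, the cuts can be made so small that the measure
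changes by an arbitrarily small mass. A diagonal choice completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
Apply the construction of Section 2.1 to $\Delta_j$, with $d_1=d_2=1$ and
\begin{equation}\label{forms}
\ell_1=Nq_j(1-y),\qquad\ell_2=q_j(1+x).
\end{equation}
These functions are positive on $\Delta_j$ for large $j$. We obtain a polarized bundle of toric
surfaces over $\mathbb P^1\times\mathbb P^1$. Here $\pi=Nq_j^2v$, and by \eqref{vh},
\begin{equation}\label{hform}
\kappa_jv\Big(\frac2{\ell_1}+\frac2{\ell_2}\Big)=h.
\end{equation}
Thus \eqref{DF} is a positive multiple of
$$\int_{\partial\Delta_j}f\,d\mu_j-\int_{\Delta_j}f\,(a_jv-h)\,dz,$$
where $a_j$ is the affine function which makes this expression vanish for $f=1,x,y$. These three
linear equations for $a_j$ converge to the corresponding equations for $(\Delta,\tilde\mu)$. The
matrix of the limit system is the Gram matrix of $1,x,y$ in $L^2(\Delta,v\,dz)$, and its solution is
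$5-x$ by Proposition \ref{perturb}. So $a_jv-h\to w$. By Lemma \ref{open}, the triple
$(\Delta_j,\mu_j,a_jv-h)$ has property $(P_m)$ for large $j$. The theorem follows by Section 2.2.
\qed

\section{Examples with vanishing Futaki invariant}

In this section, we add projective spaces to the base. They change the weight $\pi$ very little,
while their curvature terms in \eqref{DF} replace the linear part of $a_j$. To make this replacement
exact we use the following arithmetic lemma.

\begin{lem}\label{arith}
Let $C>0$, and let $d$ be a sufficiently large integer. Then every rational number
$r\in(0,d^2/100]$ with denominator at most $d^{Cd}$ can be written as
$$r=\sum_i\frac{d_i(d_i+1)}{n_i},\qquad\sum_id_i=d,$$
with positive integers $d_i,n_i$.
\end{lem}

\begin{proof}
Write $r/2=M+\beta$, where $M\geq0$ is an integer and $0<\beta\leq1$. By Gauss's theorem, $M$ is a
sum of at most three positive triangular numbers $d_i(d_i+1)/2$. Each of these $d_i$ is at most
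$\sqrt r\leq d/10$, and we take $n_i=1$ for them. By Vose's theorem \cite{V}, a rational number in
$(0,1)$ with denominator $b$ is a sum of $O(\sqrt{\log b})$ unit fractions. So $\beta$ is a sum of
$O(\sqrt{d\log d})$ fractions $1/n_i$, and we take $d_i=1$ for them. At this stage
$\sum d_i\leq d$ if $d$ is large. Replacing a fraction $\frac1n$ by $\frac1{2n}+\frac1{2n}$
increases $\sum d_i$ by one, and we repeat this until $\sum d_i=d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Keep $\Delta_j,\mu_j,\kappa_j$ from Lemma \ref{delzant}. Choose integers $K_j\to\infty$ with
$K_j^2/\kappa_j\to0$. For an integer $d\geq1$, set $B=K_jd$ and
$$\xi_\pm=-x\pm y,\qquad\varphi_\pm=\frac{B\xi_\pm}{B+\xi_\pm},\qquad
E=\Big(1+\frac{\xi_+}B\Big)^d\Big(1+\frac{\xi_-}B\Big)^d.$$
As $j\to\infty$, we have $E\to1$ and $\varphi_\pm\to\xi_\pm$ uniformly on bounded sets, and
uniformly in $d$. Consider the functional
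\begin{equation}\label{Lprime}
\int_{\partial\Delta_j}fE\,d\mu_j-\int_{\Delta_j}fw_j\,dz,\qquad
w_j=E\big((t_0+t_+\varphi_++t_-\varphi_-)v-h\big).
\end{equation}
Its vanishing for $f=1,x,y$ is a linear system for $(t_0,t_+,t_-)$. Note that
$5-x=5+\frac12\xi_++\frac12\xi_-$. As in Section 4.3, the system has a unique solution for large
$j$, which tends to $(5,\frac12,\frac12)$ uniformly in $d$. Hence $w_j\to w$ for any choice of
$d=d(j)$. By Lemma \ref{open}, we may fix $j$ so large that, for every $d\geq1$, the triple
$(\Delta_j,E\mu_j,w_j)$ has property $(P_m)$ and
$$0<r_\pm:=\frac{t_\pm B^2}{\kappa_j}\leq\frac{d^2}{100}.$$

Next we bound the denominators of $r_\pm$ as $d\to\infty$. The functions $E$ and $E\varphi_\pm$ are
polynomials of degree at most $2d$, with coefficients in $B^{-2d}\mathbb Z$. The coefficients of the
linear system are integrals of these polynomials, multiplied by fixed rational polynomials of degree
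at most three, over the fixed rational polygon $\Delta_j$ or its edges. So they are bounded rational
numbers with common denominator $B^{2d}(2d+5)!\,D^{2d+5}$, for an integer $D$ independent of $d$. By
Cramer's rule, $r_\pm$ are rational with denominators at most $d^{Cd}$, where $C$ is independent of
$d\geq2$. Thus for large $d$, Lemma \ref{arith} gives
$$r_\pm=\sum_i\frac{d_i^\pm(d_i^\pm+1)}{n_i^\pm},\qquad\sum_id_i^\pm=d.$$

Now apply the construction of Section 2.1 to $\Delta_j$. Use the two factors $\mathbb P^1$ with the
functions \eqref{forms}, together with the factors $\mathbb P^{d_i^\pm}$ with the functions
$n_i^\pm(B+\xi_\pm)$, which are positive on $\Delta_j$. Then $\pi$ is a positive multiple of $vE$,
and
$$\kappa_j\sum_i\frac{d_i^\pm(d_i^\pm+1)}{n_i^\pm(B+\xi_\pm)}
=\frac{t_\pm B^2}{B+\xi_\pm}=t_\pm B-t_\pm\varphi_\pm.$$
Together with \eqref{hform}, this shows that \eqref{Lprime} is a positive multiple of the right hand
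side of \eqref{DF}, with
$$a=\kappa_j^{-1}\big(t_0+B(t_++t_-)\big).$$
Since \eqref{Lprime} vanishes on affine functions, this constant is the extremal affine function.
Therefore the Futaki invariant vanishes, and property $(P_m)$ gives (1) and (2) for the ordinary
Donaldson--Futaki invariant.
\end{proof}

\end{document}
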